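\documentclass{article}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem*{defn}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}

\newcommand{\cinf}{C^\infty}
\newcommand{\ccinf}{C_c^\infty}
\newcommand{\cs}{\mathcal{E}^\prime}
\newcommand{\supp}{\mathop{\mathrm{supp}}}
\newcommand{\dv}{\mathop{\mathrm{div}}}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hol}{\mathcal{O}}

\title{Non-uniqueness and stability for \\ generalized Radon transforms with partial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $R$ be a generalized Radon transform over hypersurfaces in a compact Riemannian manifold with boundary. We ask what is determined by the values of $Rf$ on a small open set of hypersurfaces, and show that the answer changes abruptly at analytic regularity. For an analytic transform satisfying the Bolker condition, every analytic germ is the transform of a smooth function with arbitrarily small support. Hence the known microlocal regularity theorem is sharp, and the data near a hypersurface never determine $f$ near that hypersurface. After an arbitrarily small smooth perturbation of the hypersurfaces alone, or of the weight alone, every open set of data determines $f$ on the union of its hypersurfaces, with any prescribed modulus of continuity weaker than H\"older. This is optimal, and requires no Bolker, convexity or visibility condition. The uniqueness is generic, even among weights in Denjoy--Carleman classes arbitrarily close to the analytic one.
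\end{abstract}

\section{Introduction}

Let $(M, g)$ be a compact Riemannian manifold with boundary and let $n = \dim M \ge 2$. Given a defining function $\varphi(x, \theta)$ and a nonvanishing weight $w(x, \theta)$, the generalized Radon transform $R = R_{\varphi, w}$ integrates $wf$ over the hypersurfaces
\[
 H_\sigma = \{x : \varphi(x, \theta) = s\}, \qquad \sigma = (s, \theta) \in \Sigma = \R \times S^d,
\]
with respect to the Riemannian surface measure. The usual case is $d = n-1$, as in Beylkin \cite{beylkin}. In tomography and seismology, $Rf$ is often known only on an open set $U \subset \Sigma$. The limited angle, exterior and interior problems are of this kind. Such data depend only on the restriction of $f$ to
\[
 \Omega(U) = \bigcup_{\sigma \in U} H_\sigma .
\]
The questions are how much of this restriction they determine, and how stably. For the Euclidean Radon transform, the interior problem is not uniquely solvable and the limited angle problem is severely ill-posed \cite[Chapter VI]{natterer}.

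With full data and under the Bolker condition, $R^*R$ is an elliptic pseudodifferential operator \cite{gs}. Smooth transforms may still have a kernel \cite{boman93, gn}. Homan and Zhou \cite{hz}, following work on curves by Frigyik, Stefanov and Uhlmann \cite{fsu}, proved that an open, dense set of transforms is injective and stable.

With partial data, the general theory rests on analyticity. For an analytic transform satisfying the Bolker condition, \cite[Theorem 1]{hz} states that
\begin{equation}
\label{hz}
 Rf = 0 \text{ near } \sigma_0 \quad \Longrightarrow \quad \WF_A(f) \cap N^*H_{\sigma_0} = \emptyset .
\end{equation}
This goes back to Boman and Quinto \cite{bq} for hyperplanes, and was extended to double fibrations by Mazzucchelli, Salo and Tzou \cite{mst}; see also \cite{hs} and the survey \cite{jr}. It gives uniqueness near a point of $H_{\sigma_0}$ when $f$ is already known to vanish on one side of a hypersurface tangent to $H_{\sigma_0}$ there. For a dense set of smooth weights in the plane, even this is false \cite{boman11}. As for stability, an invisible covector rules out H\"older estimates \cite{su}, and in the standard analytic examples it rules out anything better than a logarithmic one \cite{krs}. Logarithmic estimates for a class of weights in the plane are proved in \cite{ab}.

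Our first result shows that \eqref{hz} cannot be improved for any analytic transform. The terminology is fixed in section 2.

\begin{theorem}
\label{analytic}
Let $R$ be an analytic generalized Radon transform satisfying the local Bolker condition at $(x_0, \theta_0)$, where $x_0$ is an interior point of $M$. Let $\sigma_0 = (\varphi(x_0, \theta_0), \theta_0)$ and let $B \subset M$ be any open neighborhood of $x_0$.
\begin{enumerate}
\item If $h$ is analytic near $\sigma_0$, there is $f \in \ccinf(B)$ with $Rf = h$ near $\sigma_0$.
\item If $f_0 \in \cs(M)$ and $\WF_A(f_0) \cap N^*H_{\sigma_0} = \emptyset$, there is $f \in \ccinf(B)$ with $R(f_0 - f) = 0$ near $\sigma_0$.
\item There is $f \in \ccinf(B)$ with $Rf = 0$ near $\sigma_0$ and $\supp f \cap H_{\sigma_0} \ne \emptyset$.
\end{enumerate}
\end{theorem}

Thus the conormal analytic singularities are the only obstruction to hiding a function from the data near $\sigma_0$, and one may hide it using an arbitrarily small piece of the hypersurface. The proof, in section 3, solves a moment problem by a Cauchy--Kovalevskaya argument. The recursion between moments is a curved version of the one used for lines by Strichartz \cite{strichartz} and in \cite{ab}.

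Our second result shows that an arbitrarily small smooth perturbation removes both the non-uniqueness and the logarithmic instability, for all open sets of data at once.

\begin{theorem}
\label{stability}
Let $\varphi_0$ be a smooth defining function and $w_0$ a smooth weight, with any $d \ge 1$. Let $\alpha(\delta) > 0$ tend to zero as $\delta \to 0$, however slowly. Then there are functions $\psi(x, \theta)$, arbitrarily small in $\cinf$, such that each of the transforms
\[
 R = R_{\varphi_0 + \psi,\, w_0} \qquad \text{and} \qquad R = R_{\varphi_0,\, w_0 + \psi}
\]
has the following property. For every open $U \subset \Sigma$, compact $Q \subset M \cap \Omega(U)$ and $\ell > 0$, there is $\delta_0 > 0$ such that for $0 < \delta < \delta_0$ and all $f$ supported in $M$,
\begin{equation}
\label{estimate}
 \|f\|_{H^\ell} \le 1, \quad \|Rf\|_{L^1(U)} \le \delta \quad \Longrightarrow \quad \|f\|_{L^2(Q)} \le \delta^{\alpha(\delta)}.
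\end{equation}
\end{theorem}

One may take $w_0 = 1$, so the theorem covers unweighted transforms over nearly flat hypersurfaces in $\R^n$. For these, the hypersurfaces meeting one small ball determine $f$ on that ball. Both the region and the rate are optimal. The data do not depend on $f$ outside $\Omega(U)$, and $\alpha$ cannot be a positive constant if there is an invisible covector over the interior of $Q$ (Proposition \ref{optimal}). In particular, the failure of H\"older stability proved in \cite{su, krs} is the strongest instability that holds for all smooth transforms.

The perturbation is a lacunary series. It makes the Fourier coefficients of a localized copy of $f$ appear in the data at well-separated frequencies in $\theta$. The construction is given in section 4.

The two theorems lead to a sharp threshold. Call $R$ \emph{strongly injective} if, for every open $U \subset \Sigma$ and every $f \in \cs(M)$,
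\[
 Rf \text{ is analytic on } U \quad \Longrightarrow \quad f = 0 \text{ on } \Omega(U).
\]
Given numbers $L_k \ge 1$ with $L_k \to \infty$, let $\mathcal{B}_L$ be the completion of the real-analytic functions of $(x, \theta)$ in the Denjoy--Carleman norm
\[
 \|\psi\|_L = \sup_{k \ge 0} \frac{\|\psi\|_{C^k}}{k!\, L_k^k},
\]
computed in a fixed finite analytic atlas. If $L_k$ grows slowly, this class is quasianalytic.

\begin{theorem}
\label{generic}
Let $d \ge 1$.
\begin{enumerate}
\item For each smooth weight $w$, the transform $R_{\varphi, w}$ is strongly injective for a dense $G_\delta$ set of smooth defining functions $\varphi$. The same holds with $\varphi$ fixed and $w$ varying.
\item If $(M, g)$, $\varphi$ and $w$ are analytic, then $R_{\varphi, w + \psi}$ is strongly injective for a dense $G_\delta$ set of $\psi \in \mathcal{B}_L$.
\end{enumerate}
\end{theorem}

By Theorem \ref{analytic}, under the Bolker condition no analytic weight is strongly injective, even if one only considers vanishing data. So the assumption $L_k \to \infty$ cannot be replaced by boundedness, and ``$G_\delta$'' cannot be replaced by ``open''. We stress that Theorems \ref{stability} and \ref{generic} do not decide uniqueness for a smooth transform given in advance, and that the rate \eqref{estimate} is obtained on a dense set, not a generic one. Theorem \ref{generic} is proved in section 5.

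\section{Generalized Radon Transforms}

Here we collect the definitions. We place $M$ in the interior of a compact domain $M_1$ of a closed Riemannian manifold $\hat M$. Sobolev norms are taken on $\hat M$, and $\cs(M)$ is the space of distributions on $\hat M$ supported in $M$.

\begin{defn}
A \emph{defining function} is a real $\varphi \in \cinf(M_1 \times S^d)$ with $d_x\varphi \ne 0$ everywhere. A \emph{weight} is a real, nowhere vanishing $w \in \cinf(M_1 \times S^d)$. The transform $R_{\varphi, w}$ is \emph{analytic} if the manifold, $g$, $\varphi$ and $w$ are analytic on a neighborhood of $M_1$.
\end{defn}

The transform is given by
\[
 Rf(s, \theta) = \int_{H_{s, \theta}} w(x, \theta) f(x)\, dS(x).
\]
By the coarea formula, it maps $L^1(M)$ to $L^1(\Sigma)$, and its transpose is
\begin{equation}
\label{adjoint}
 R^*\chi(x) = \int_{S^d} \chi(\varphi(x, \theta), \theta)\, w(x, \theta)\, |d_x\varphi(x, \theta)|\, d\theta .
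\end{equation}
We define $R$ on $\cs(M)$ by $\langle Rf, \chi\rangle = \langle f, R^*\chi\rangle$. These formulas also make sense if $w$ has zeros, which we allow for $w + \psi$ in Theorem \ref{generic}(2).

\begin{defn}
Let $d = n-1$ and let $p$ be local coordinates on $S^d$ near $\theta_0$. The \emph{local Bolker condition} holds at $(x_0, \theta_0)$ if the covectors
\[
 d_x\varphi,\ d_x\partial_{p_1}\varphi,\ \dots,\ d_x\partial_{p_d}\varphi
\]
are linearly independent there.
\end{defn}

Equivalently, the extension of $\varphi$ that is homogeneous of degree one in $\theta$ has a nonsingular mixed Hessian. This holds at every point for the transforms of \cite{beylkin, hz}. It is used only in section 3.

In sections 4 and 5 we need a countable supply of neighborhoods. Let $\theta_1$ be the first Euclidean coordinate on $S^d \subset \R^{d+1}$. Fix a countable base of open sets $B \Subset M_1^{\mathrm{int}}$. Fix also a countable base of open sets $O$ of $S^d \setminus \{\theta_1 = \pm 1\}$, each relatively compact in an analytic chart whose first coordinate is $\theta_1$. The letters $I' \Subset I$ denote bounded open intervals with rational endpoints. We call $(B, O, I', I)$ a \emph{box} for $\varphi$ if
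\[
 \varphi(\overline{B} \times \overline{O}) \subset \overline{I'}.
\]
If $U$ is open and $x \in M \cap \Omega(U)$, the set of $\theta$ with $(\varphi(x, \theta), \theta) \in U$ is open and nonempty, so it contains a point with $\theta_1 \ne \pm 1$. Hence there is a box with
\begin{equation}
\label{box}
 x \in B, \qquad \overline{I} \times \overline{O} \subset U.
\end{equation}

\section{Non-uniqueness for analytic transforms}

Throughout this section the hypotheses of Theorem \ref{analytic} are in force, so $d = n-1$. For vectors, $|\cdot|$ is the maximum norm; for multi-indices it is the length.

We begin by choosing coordinates. Let $p \in \R^d$ be analytic coordinates centered at $\theta_0$. Subtracting $\varphi(x_0, p)$ from both $\varphi$ and $s$, we may assume $\varphi(x_0, p) = 0$. Then $z = (s, p)$ are analytic coordinates centered at $\sigma_0$. By the local Bolker condition,
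\[
 y = \varphi(x, 0), \qquad t = -\partial_p\varphi(x, 0) \in \R^d
\]
are analytic coordinates centered at $x_0$, and $\varphi = y - t\cdot p + O(|p|^2)$. Near $x_0$, the hypersurface $H_z$ is therefore the graph of an analytic function $y = Y(t, z)$ with
\begin{equation}
\label{graph}
 Y(t, s, p) = s + t\cdot p + O(|p|^2), \qquad Y(0, 0, p) = 0.
\end{equation}
For $f$ supported near $x_0$ and $z$ small,
\begin{equation}
\label{local}
 Rf(z) = \int W(t, z) f(t, Y(t, z))\, dt,
\end{equation}
where $W$ is analytic and nonvanishing. Absorbing the factor $W(t, y, 0)$ into $f(t, y)$, we may assume that
\begin{equation}
\label{normalize}
 W(t, s, 0) = 1.
\end{equation}

Let $\Hol_r$ be the Banach space of bounded holomorphic functions on the polydisc $|z| < r$, with the supremum norm $\|\cdot\|_r$. For a power series $a(t, z)$, write $[t^k]a$ for the coefficient of $t^k$, which is a power series in $z$. The first lemma solves $Rf = h$ by a formal series in $y$ whose coefficients are distributions supported at $t = 0$.

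\begin{lemma}
\label{expansion}
Every $h \in \C[[z]]$ has a unique formal expansion
\begin{equation}
\label{formal}
 h = \sum_{m=0}^\infty \sum_{|k| \le m} \mu_{m,k}\, [t^k](WY^m), \qquad \mu_{m,k} \in \C.
\end{equation}
For each $r > 0$ there is $C$ such that $|\mu_{m,k}| \le C^{m+1}\|h\|_r$ for all $h \in \Hol_r$.
\end{lemma}

\begin{proof}
By \eqref{graph} and \eqref{normalize}, $WY^m = (s + t\cdot p)^m + O(|z|^{m+1})$. So for $|k| \le m$, the series $[t^k](WY^m)$ is a positive multiple of $s^{m-|k|}p^k$ plus terms of higher degree. Each monomial in $z$ arises in this way exactly once. This proves existence and uniqueness, and shows that the $\mu_{m,k}$ are linear in $h$.

For the estimate, define a $\C[[z]]$-linear map $\Lambda : \C[[t, z]] \to \C[[z]]$ by
\[
 \Lambda(a) = \sum_{m=0}^\infty \sum_{|k| \le m} \mu_{m,k}\, [t^k](aY^m).
\]
The sum converges formally, as its $m$-th term has order at least $m$ in $z$. Put
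\[
 \beta_i = \partial_{p_i}Y/\partial_sY = t_i + O(|p|), \qquad i = 1, \dots, d,
\]
and let $\mathfrak{a}$ be the ideal generated by $s, t_1, \dots, t_d$. By \eqref{graph}, $Y$ and the $\beta_i$ belong to $\mathfrak{a}$. If $a \in \mathfrak{a}^j$, then $aY^m \in \mathfrak{a}^{j+m}$, and so $[t^k](aY^m)$ is divisible by $s^j$ whenever $|k| \le m$. Thus
\begin{equation}
\label{ideal}
 \Lambda(\mathfrak{a}^j) \subset s^j\,\C[[z]].
\end{equation}
Consider the moments $G_k = \Lambda(W\beta^k)$, for $k \in \N^d$. Then $G_0 = h$, the series $G_k$ is divisible by $s^{|k|}$, and setting $p = 0$ gives
\begin{equation}
\label{readoff}
 G_k(s, 0) = \sum_{m \ge |k|} \mu_{m,k}\, s^m .
\end{equation}

We now derive an evolution equation in $s$ for these moments. Since $(\partial_{p_i} - \beta_i\partial_s)Y^m = 0$, we have
\[
 \partial_s\Lambda(\beta_i a) = \partial_{p_i}\Lambda(a) + \Lambda\big(\partial_s(\beta_i a) - \partial_{p_i}a\big).
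\]
Let $\mathbf{1}_i$ denote the unit multi-indices. For $a = W\beta^k$,
\[
 \partial_s(\beta_i a) - \partial_{p_i}a = W\Big(c_i\beta^k + \sum_j k_j c_{ij}\beta^{k - \mathbf{1}_j}\Big),
\]
where $c_i = (\partial_s(\beta_iW) - \partial_{p_i}W)/W$ and $c_{ij} = \beta_i\partial_s\beta_j - \partial_{p_i}\beta_j$ do not depend on $k$. As $(\beta, z)$ are holomorphic coordinates near the origin, we can write $c_i = \sum_l c_i^l(z)\beta^l$ and $c_{ij} = \sum_l c_{ij}^l(z)\beta^l$. For some $0 < \rho \le \min(r, 1)$, these coefficients are bounded by $C(4\rho)^{-|l|}$ on $|z| < \rho$. By \eqref{ideal} we may apply $\Lambda$ term by term, and obtain
\begin{equation}
\label{hierarchy}
 \partial_s G_{k + \mathbf{1}_i} = \partial_{p_i}G_k + \sum_l c_i^l\, G_{k+l} + \sum_{j, l} k_j\, c_{ij}^l\, G_{k - \mathbf{1}_j + l}.
\end{equation}
For each nonzero multi-index, select one way of writing it as $k + \mathbf{1}_i$. Together with $G_0 = h$, the selected equations form a system for $G = (G_k)$,
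\[
 \partial_sG = A(s)G + (\partial_sh)\mathbf{e}, \qquad G|_{s=0} = h(0, \cdot)\,\mathbf{e}.
\]
Here $\mathbf{e}$ is the sequence whose only nonzero entry is a $1$ at $k = 0$, and the entry of $A(s)G$ at $k = 0$ is zero.

We estimate its solution by Ovsyannikov's method, cf.\ \cite[\S 17]{treves}. For sequences $u = (u_k(p))$ of holomorphic functions and $1/2 \le \tau \le 1$, let
\[
 |||u|||_\tau = \sup_k\, (\tau/\rho)^{|k|} \sup_{|p| < \tau\rho} |u_k(p)|.
\]
For $\tau < \tau'$ and $|s| < \rho$ we have $|||A(s)u|||_\tau \le C(\tau' - \tau)^{-1}|||u|||_{\tau'}$. Indeed, the first term on the right of \eqref{hierarchy} is handled by Cauchy's inequality, the sums over $l$ are dominated by $\sum 2^{-|l|}$, and $|k|(\tau/\tau')^{|k|} \le (\tau' - \tau)^{-1}$. Writing $A(s) = \sum A_is^i$, we find $C_0$ such that
\[
 |||A_iu|||_\tau \le C_0^{i+1}(\tau' - \tau)^{-1}|||u|||_{\tau'}.
\]
Let $G = \sum G^{(j)}s^j$ and $h = \sum h_j(p)s^j$. Each $G^{(j)}$ has finitely many nonzero entries, and
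\[
 G^{(j+1)} = \frac{1}{j+1}\sum_{i=0}^j A_iG^{(j-i)} + h_{j+1}\mathbf{e}.
\]
By induction, these entries converge for $|p| < \rho$. With $D = 8eC_0 + 2/r$, we claim that
\[
 |||G^{(j)}|||_\tau \le \|h\|_r\, D^j(1 - \tau)^{-j}, \qquad 1/2 \le \tau < 1.
\]
This is clear for $j = 0$. Assume it up to $j$, and take $\tau' = \tau + (1 - \tau)/(j+2)$, so that $(1 - \tau')^{-j} \le e(1 - \tau)^{-j}$. Then
\[
 |||G^{(j+1)}|||_\tau \le \frac{\|h\|_r}{(1 - \tau)^{j+1}}\Big(2e\sum_{i=0}^j C_0^{i+1}D^{j-i} + r^{-j-1}\Big).
\]
The bracket is at most $4eC_0D^j + r^{-j-1} \le D^{j+1}$, which proves the claim. Taking $\tau = 1/2$ and using \eqref{readoff}, we get $|\mu_{m,k}| \le (2\rho)^{|k|}(2D)^m\|h\|_r \le (4D)^m\|h\|_r$.
\end{proof}

Next we replace the distributions at $t = 0$ by smooth functions. The point is to match twice as many orders of moments as appear in \eqref{formal}.

\begin{lemma}
\label{moments}
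There are constants $A$ and $C_j$ with the following property. For all $m \ge 0$ and $|k| \le 2m$, there is $q_{m,k} \in \ccinf((-1, 1)^d)$ with $\|q_{m,k}\|_{C^j} \le C_jA^{m+1}$ for all $j$, and
\[
 \int t^{k'}q_{m,k}(t)\, dt = \delta_{kk'} \qquad \text{for } |k'| \le 2m.
\]
\end{lemma}

\begin{proof}
Fix $0 \le \kappa \in \ccinf((-1, 1)^d)$ equal to one on $[-1/2, 1/2]^d$. Expanding in Legendre polynomials on this cube shows that polynomials $P$ of degree at most $2m$ satisfy
\[
 \sup_{t \in \C^d,\ |t| \le 2} |P(t)| \le A_0^{m+1}\|P\|_{L^2(\kappa\, dt)},
\]
where $A_0$ depends only on $d$. So on this space the functional $P \mapsto [t^k]P$ has norm at most $A_0^{m+1}$. Let $P_k$ represent it in the inner product of $L^2(\kappa\, dt)$. Then $|P_k| \le A_0^{2m+2}$ for $|t| \le 2$, and we take $q_{m,k} = \kappa P_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{analytic}]
(1) Call the given germ $h^*$. Fix $r$ so small that $h^* \in \Hol_r$, and that on $|t|, |z| < r$ the functions $W$ and $Y$ are holomorphic with $|W| \le 2$ and $|Y| \le 1$. Let $0 < \eta \le \min(1, r/2)$. For $h \in \Hol_r$, with coefficients $\mu_{m,k}$ as in Lemma \ref{expansion}, put
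\[
 f_m(t) = \sum_{|k| \le m} \mu_{m,k}\, \eta^{-|k|-d}\, q_{m,k}(t/\eta).
\]
This function is supported in $|t| < \eta$. Its moment of order $k$ is $\mu_{m,k}$ for $|k| \le m$, and zero for $m < |k| \le 2m$. With $C_1 \ge 1$ independent of $\eta$, $m$ and $h$,
\begin{equation}
\label{fm}
 \|f_m\|_{L^1} \le C_1^{m+1}\eta^{-m}\|h\|_r, \qquad \|f_m\|_{C^j} \le C_{j,\eta}\,(C_1/\eta)^m\|h\|_r .
\end{equation}
Define
\[
 E_mh = \int f_m(t)\, W(t, \cdot)\, Y(t, \cdot)^m\, dt - \sum_{|k| \le m} \mu_{m,k}\, [t^k](WY^m).
\]
This is the integral of $f_m$ against the remainder in the Taylor expansion of $WY^m$ in $t$ to order $2m$. For $|t| \le \eta$ and $|z| < r$, that remainder is at most $4(\eta/r)^{2m+1}$. By \eqref{fm},
\[
 \|E_mh\|_r \le (C_2\eta)^{m+1}\|h\|_r ,
\]
with $C_2$ independent of $\eta$. So for small $\eta$ the linear operator $E = \sum_m E_m$ has norm less than one on $\Hol_r$. We choose $h \in \Hol_r$ with $h + Eh = h^*$, and set
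\[
 f(t, y) = \zeta(y)\sum_{m=0}^\infty f_m(t)y^m,
\]
where $\zeta$ is a cut-off supported in $|y| < \eta/(2C_1)$ and equal to one near zero. By \eqref{fm}, $f$ is smooth, and for small $\eta$ it is supported in $B$. Since $Y = O(|z|)$, formula \eqref{local} gives
\[
 Rf(z) = \sum_{m=0}^\infty \int f_m(t)\, W(t, z)\, Y(t, z)^m\, dt
\]
for small real $z$. The series converges uniformly for small complex $z$. By \eqref{formal}, its Taylor series is that of $h + Eh = h^*$. Hence $Rf = h^*$ near $\sigma_0$.

(2) The kernel of $R$ is $w|d_x\varphi|\,\delta(s - \varphi)$, whose analytic wavefront set lies in the conormal bundle of $\{s = \varphi\}$. By \cite[Theorem 8.5.5]{hormander}, an analytic singularity of $Rf_0$ over $\sigma_0$ can only come from a point of $\WF_A(f_0) \cap N^*H_{\sigma_0}$. So $Rf_0$ is analytic near $\sigma_0$, and we apply (1).

(3) Let $f_0 = \zeta_1(t)\zeta_2(y) \in \ccinf(B)$, where $\zeta_1 \not\equiv 0$ vanishes near zero and $\zeta_2 = 1$ near zero. By \eqref{local}, $Rf_0 = \int W\zeta_1\, dt$ is analytic near $\sigma_0$. Apply (1) in a neighborhood of $x_0$ contained in $B$ and disjoint from $\supp f_0$, and subtract the result from $f_0$.
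\end{proof}

\section{Stability}

In this section $\varphi_0$ and $w_0$ are only smooth, and $d \ge 1$ is arbitrary. Let $e_1, e_2, \dots$ be a real orthonormal basis of eigenfunctions of the Laplacian on $\hat M$, with eigenvalues $\lambda_1 \le \lambda_2 \le \cdots$. By Weyl's law and Sobolev embedding,
\[
 1 + \lambda_k \asymp k^{2/n}, \qquad \|e_k\|_{C^{r+2}} \le A_rk^{r+3}.
\]
Let $K_m = 2^{4^m}$, so that $K_{m+1} = K_m^4$. Let $N_m \ge 5$ be a nondecreasing sequence of integers tending to infinity, to be chosen below. Our perturbation is
\begin{equation}
\label{psi}
 \psi = \sum_{m \ge m_0} \psi_m, \qquad \psi_m(x, \theta) = \epsilon_m\sum_{k=1}^{K_m} e_k(x)\cos(kK_m\theta_1), \qquad \epsilon_m = K_m^{-N_m}.
\end{equation}
Unless stated otherwise, $C^r$ norms are taken in $x \in M_1$, uniformly in $\theta$. We have
\begin{equation}
\label{psibound}
 \|\partial_{\theta_1}^l\psi_m\|_{C^{r+2}} \le A_r\epsilon_mK_m^{r+4+2l} \le A_rK_m^{r+2l-1}.
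\end{equation}
Since $N_m \to \infty$, the series converges in $\cinf(M_1 \times S^d)$, and its sum tends to zero there as $m_0 \to \infty$.

The transform depends nonlinearly on the defining function, so we study nonlinear expressions in $\psi$. Fix $c_0 > 0$ so small that $\varphi_0 + u$ is a defining function and $w_0 + u$ is a weight whenever the $2$-jet $j^2u$ of $u$ in $x$ satisfies $|j^2u| \le c_0$. By an \emph{expression} we mean a map
\[
 F[u](x, \theta) = F(x, \theta, j^2u(x, \theta)),
\]
where $F$ is smooth on the set of jets of size at most $c_0$, takes values in $\R$ or in $T_xM_1 \oplus \R$, and vanishes for $\theta$ outside a compact subset of one of the sets $O$. Its linearization at $u$ is a differential operator in $x$, denoted by $F'[u]$. We always take $m_0$ so large that $\sum_{m \ge m_0} |j^2\psi_m| \le c_0$. By \eqref{psibound}, this can be done independently of the sequence $N_m$.

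\begin{lemma}
\label{modulation}
Let $\mathcal{F}$ be a countable family of expressions. If $N_m$ grows slowly enough, then for every $m_0$ as above, every $F \in \mathcal{F}$ and all $r, q \in \N$,
\[
 \max_{k \le K_m}\left\|\frac{2}{\epsilon_m}\int F[\psi]\cos(kK_m\theta_1)\, d\theta - \int F'[\psi]e_k\, d\theta\right\|_{C^r} = O(K_m^{-q})
\]
as $m \to \infty$.
\end{lemma}

\begin{proof}
Write $K = K_m$ and $\epsilon = \epsilon_m$. Split $\psi = u + \psi_m + v$, where $u$ contains the terms of index less than $m$. By \eqref{psibound},
\[
 \|\partial_{\theta_1}^lu\|_{C^{r+2}} \le A_rK_{m-1}^{r+2l} \le A_rK^{(r+l)/2}.
\]
Let $G$ be either $F[u]$ or a coefficient of $F'[u]$. By the chain rule, a derivative of $G$ of order $j$ in $(x, \theta_1)$ is $O(K^{j/2})$. Integrating by parts $l$ times in $\theta_1$, we obtain
\[
 \left\|\int G\cos(T\theta_1)\, d\theta\right\|_{C^r} \le C(F, r, l)\, K^{(r-l)/2} \qquad \text{for } T \ge K.
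\]
The constant does not depend on $m$, on $m_0$ or on the sequence $N_m$. There are countably many pairs $(F, r)$. Hence, if $N_m$ grows slowly enough, each pair satisfies $C(F, r, 4N_m) \le K_m$ for all large $m$. Taking $l = 4N_m$, we get for large $m$
\begin{equation}
\label{oscillation}
 \left\|\int G\cos(T\theta_1)\, d\theta\right\|_{C^r} \le K^{1 + r/2}\epsilon^2 \qquad \text{for } T \ge K.
\end{equation}

In the rest of the proof, errors are measured in $C^r$, and $c$ denotes exponents depending only on $r$. By \eqref{psibound}, $\|\psi_m\|_{C^{r+2}} = O(K^c\epsilon)$ and $\|v\|_{C^{r+2}} = O(K^c\epsilon^4)$. So Taylor's formula gives
\[
 F[\psi] = F[u] + F'[u]\psi_m + O(K^c\epsilon^2), \qquad F'[\psi]e_k = F'[u]e_k + O(K^c\epsilon)
\]
for $k \le K$. Multiply the first identity by $\cos(kK\theta_1)$ and integrate. The product $\cos(k'K\theta_1)\cos(kK\theta_1)$ equals $\frac{1}{2}\delta_{kk'}$ plus cosines of frequency at least $K$. Therefore \eqref{oscillation} gives
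\[
 \int F[\psi]\cos(kK\theta_1)\, d\theta = \frac{\epsilon}{2}\int F'[u]e_k\, d\theta + O(K^c\epsilon^2).
\]
The quantity in the lemma is thus $O(K^c\epsilon) = O(K_m^{c - N_m})$, and $N_m \to \infty$.
\end{proof}

We now specify the expressions. For each $O$, fix a function $0 \le \kappa_O \in \ccinf(O)$ of Gevrey class $2$, not identically zero. For each pair $I' \Subset I$, fix $\chi_{I', I} \in \ccinf(I)$ equal to one on $\overline{I'}$. We refer to the countably many products $\chi(s, \theta) = \chi_{I', I}(s)\kappa_O(\theta)$ as \emph{windows}. The two cases of Theorem \ref{stability} are
\[
 \text{(i)}\ \ (\varphi, w) = (\varphi_0 + \psi, w_0), \qquad\qquad \text{(ii)}\ \ (\varphi, w) = (\varphi_0, w_0 + \psi).
\]
For each window and in each case, we put into $\mathcal{F}$ the expression
\[
 F_\chi[\psi] = \chi(\varphi, \theta)\, w\, |d_x\varphi|.
\]
In case (i) we also include, for each $O$, the expression
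\[
 F_O[\psi] = \kappa_O(\theta)\,(Z_\theta, \dv Z_\theta), \qquad \text{where } Z_\theta = w\,\frac{\nabla_x\varphi}{|\nabla_x\varphi|}.
\]
Let $\alpha^*(\delta) = \sup_{\delta' \le \delta}\alpha(\delta')$. We fix $N_m$ growing so slowly that Lemma \ref{modulation} applies, and that
\begin{equation}
\label{slow}
 N_m \le \log K_m \ \text{ for large } m, \qquad N_{m+1}\,\alpha^*(1/K_m) \to 0.
\end{equation}
Then we fix any sufficiently large $m_0$.

For a window $\chi$, let $P_\chi = \int F_\chi'[\psi]\, d\theta$. This is a differential operator on $M_1$ of order at most one; let $P_\chi^t$ be its transpose. By \eqref{adjoint} and Lemma \ref{modulation}, for every $q$,
\begin{equation}
\label{coefficients}
 \langle P_\chi^tf, e_k\rangle = \frac{2}{\epsilon_m}\langle Rf, \chi\cos(kK_m\theta_1)\rangle + O(K_m^{-q}), \qquad k \le K_m.
\end{equation}
The error is uniform in $k$, and for $f \in \cs(M)$ in a bounded subset of any Sobolev space. So the data in one window determine $P_\chi^tf$. It remains to recover $f$ itself.

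\begin{lemma}
\label{inversion}
Let $U \subset \Sigma$ be open and $x \in M \cap \Omega(U)$. In both cases, there are finitely many windows $\chi_i$ supported in $U$, a neighborhood of $x$, and smooth functions $c_i$ on it, such that
\[
 f = \sum_i c_i\, P_{\chi_i}^tf
\]
on this neighborhood for all $f \in \cs(M)$.
\end{lemma}

\begin{proof}
Choose a box as in \eqref{box}. In case (ii), take $\chi = \chi_{I', I}\kappa_O$. Then $P_\chi$ is multiplication by $\int \chi(\varphi, \theta)|d_x\varphi|\, d\theta$, which is positive on $B$.

In case (i), since $Z_\theta\varphi = w|d_x\varphi|$, we have
\[
 F_\chi'[\psi]a = (\partial_s\chi)(\varphi, \theta)\, w|d_x\varphi|\, a + \chi(\varphi, \theta)\, Z_\theta a = Z_\theta\big(\chi(\varphi, \theta)a\big).
\]
For a basic set $O' \subset O$, take $\chi = \chi_{I', I}\kappa_{O'}$ and put $Z_{O'} = \int \kappa_{O'}(\theta)Z_\theta\, d\theta$. On $B$ we have $\chi(\varphi, \theta) = \kappa_{O'}(\theta)$, so that
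\[
 P_\chi^tf = -\dv(fZ_{O'}) = -Z_{O'}f - (\dv Z_{O'})f.
\]
It suffices to show that the pairs $(Z_{O'}, \dv Z_{O'})$, evaluated at $x$, span $T_xM_1 \oplus \R$. For then $n+1$ of them form a frame near $x$, and we can solve $\sum c_iZ_{O_i'} = 0$ and $\sum c_i\dv Z_{O_i'} = -1$ with smooth $c_i$.

Suppose $(\xi, \tau) \in T_x^*M_1 \oplus \R$ annihilates all these pairs. As the sets $O'$ form a base and $\kappa_{O'} \ge 0$,
\begin{equation}
\label{annihilate}
 \xi(Z_\theta) + \tau\dv Z_\theta = 0 \quad \text{at } x, \text{ for all } \theta \in O.
\end{equation}
The linearization of $Z_\theta$ in the direction $a$ is $\dot Z_\theta = w\nabla^\top a/|d_x\varphi|$, where $\nabla^\top a$ is the component of $\nabla a$ orthogonal to $\nabla_x\varphi$. Apply Lemma \ref{modulation} to $F_{O'}$, pair with $(\xi, \tau)$ at $x$, and let $m \to \infty$. By \eqref{annihilate}, we find that
\[
 \int \kappa_{O'}(\theta)\big(\xi(\dot Z_\theta) + \tau\dv\dot Z_\theta\big)\, d\theta = 0 \quad \text{at } x
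\]
for each $a = e_k$. By density this holds for all $a \in \cinf(\hat M)$. As $O'$ is arbitrary, $\xi(\dot Z_\theta) + \tau\dv\dot Z_\theta = 0$ at $x$ for all $a$ and all $\theta \in O$.

Choose $a$ with $da(x) = 0$ and with Hessian $g$ at $x$. Then $\dot Z_\theta = 0$ and $\dv\dot Z_\theta = (n-1)w/|d_x\varphi| \ne 0$ at $x$, so $\tau = 0$. Letting $a$ vary, we see that $\xi$ vanishes on the orthogonal complement of $Z_\theta$. By \eqref{annihilate} it also vanishes on $Z_\theta$. Hence $\xi = 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stability}]
We use the function $\psi$ constructed above, which is as small as we like if $m_0$ is large. We may assume $\ell \le 1$. Given a small $\delta$, choose $m$ with
\[
 \epsilon_{m+1}^2 < \delta \le \epsilon_m^2.
\]
Let $f$ satisfy the hypotheses in \eqref{estimate}, and let $\chi$ be a window supported in $U$. By \eqref{coefficients},
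\[
 |\langle P_\chi^tf, e_k\rangle| \le C\delta/\epsilon_m + CK_m^{-2} \le CK_m^{-2}, \qquad k \le K_m.
\]
For $k > K_m$ we use $\|P_\chi^tf\|_{H^{\ell-1}} \le C$ and Weyl's law. This gives
\[
 \|P_\chi^tf\|_{H^{-1}}^2 = \sum_k \frac{|\langle P_\chi^tf, e_k\rangle|^2}{1 + \lambda_k} \le CK_m^{-3} + CK_m^{-2\ell/n}.
\]
By Lemma \ref{inversion} and a partition of unity, there is a fixed smooth $\zeta$, equal to one on $Q$, with $\|\zeta f\|_{H^{-1}} \le CK_m^{-\ell/n}$. Interpolating with $\|\zeta f\|_{H^\ell} \le C$, we obtain
\[
 \|f\|_{L^2(Q)} \le CK_m^{-\gamma}, \qquad \gamma = \frac{\ell^2}{n(1 + \ell)}.
\]
On the other hand, $K_m^{-8N_{m+1}} < \delta \le 1/K_m$. So by \eqref{slow}, for large $m$,
\[
 \delta^{\alpha(\delta)} \ge K_m^{-8N_{m+1}\alpha^*(1/K_m)} \ge K_m^{-\gamma/2} \ge CK_m^{-\gamma}.
\]
Since $m \to \infty$ as $\delta \to 0$, this proves \eqref{estimate}.
\end{proof}

For completeness we include the known argument \cite{su} which shows that the rate is optimal.

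\begin{prop}
\label{optimal}
Let $R$ be any smooth transform, let $x_0$ be an interior point of $Q \subset M$, and let $\xi_0 \in T_{x_0}^*M \setminus 0$. Suppose $(x_0, \xi_0) \notin N^*H_\sigma$ for all $\sigma \in \overline{U}$. Then \eqref{estimate} fails for every constant $\alpha > 0$ and every $\ell > 0$.
\end{prop}

\begin{proof}
Since $\varphi$ is bounded, we may assume that $\overline{U}$ is compact. Choose a real function $\rho$ with $d\rho(x_0) = \xi_0$, and a cut-off $\zeta \not\equiv 0$ supported in $Q$ near $x_0$. If $\supp\zeta$ is small, then $\rho|_{H_\sigma}$ has no critical points on it for any $\sigma \in \overline{U}$. For a suitable $c > 0$ and all $\lambda \ge 1$, the functions $f_\lambda = c\lambda^{-\ell}\zeta e^{i\lambda\rho}$ satisfy $\|f_\lambda\|_{H^\ell} \le 1$ and $\|f_\lambda\|_{L^2(Q)} = c'\lambda^{-\ell}$. Integration by parts on $H_\sigma$ shows that $\|Rf_\lambda\|_{L^1(U)} = O(\lambda^{-q})$ for all $q$.
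\end{proof}

\section{Generic injectivity}

We first describe the transforms that are not strongly injective. For each basic set $B$, fix a countable dense set of real functions $\zeta \in \ccinf(B)$. Given $B, O, I', I, \zeta$ and an integer $r \ge 1$, let $\mathcal{N}$ be the set of pairs $(\varphi, w)$ such that $(B, O, I', I)$ is a box for $\varphi$, and some $f \in \cs(M)$ satisfies
\begin{equation}
\label{bad}
\begin{gathered}
 \langle f, \zeta\rangle = 1, \qquad |\langle f, a\rangle| \le r\|a\|_{C^r} \ \text{ for all smooth } a, \\
 |\partial^\gamma R_{\varphi, w}f| \le r^{|\gamma|+1}\gamma! \ \text{ on } I \times O, \text{ for all multi-indices } \gamma.
\end{gathered}
\end{equation}

\begin{lemma}
\label{closed}
The countably many sets $\mathcal{N}$ are closed in the $\cinf$ topology. Their union is the set of pairs for which $R_{\varphi, w}$ is not strongly injective.
\end{lemma}

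\begin{proof}
If \eqref{bad} holds, then $Rf$ is analytic on $I \times O$ and $f \ne 0$ on $B \subset \Omega(I \times O)$. Conversely, let $Rf$ be analytic on $U$ and let $x \in \supp f \cap \Omega(U)$. Choose a box as in \eqref{box}, and $\zeta$ with $\langle f, \zeta\rangle \ne 0$. Then a multiple of $f$ satisfies \eqref{bad} for large $r$.

Now let $(\varphi_j, w_j) \in \mathcal{N}$ converge to $(\varphi, w)$, with corresponding distributions $f_j$. Being a box is a closed condition. A subsequence of the $f_j$ converges weakly to some $f \in \cs(M)$ satisfying the first line of \eqref{bad}. By \eqref{adjoint}, $R_{\varphi_j, w_j}^*\chi \to R_{\varphi, w}^*\chi$ in $C^r$ for each test function $\chi$. Hence $R_{\varphi_j, w_j}f_j \to R_{\varphi, w}f$ as distributions, and the derivative bounds pass to the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{generic}]
(1) By Lemma \ref{closed}, strong injectivity is a $G_\delta$ condition. For density, we show that both transforms constructed in section 4 are strongly injective. Let $Rf$ be analytic on $U$, and let $\chi$ be a window supported in $U$. As $\kappa_O$ is of Gevrey class $2$, there is $c > 0$ such that
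\[
 \langle Rf, \chi\cos(kK_m\theta_1)\rangle = O\big(e^{-c\sqrt{K_m}}\big).
\]
By \eqref{slow}, $\epsilon_m \ge e^{-(\log K_m)^2}$ for large $m$. Letting $m \to \infty$ in \eqref{coefficients} with $k$ fixed, we obtain $P_\chi^tf = 0$. Lemma \ref{inversion} then gives $f = 0$ on $\Omega(U)$.

(2) The Banach space $\mathcal{B}_L$ embeds continuously in $\cinf$, and the analytic functions are dense in it. By Lemma \ref{closed} and Baire's theorem, it suffices to fix a set $\mathcal{N}$ and an analytic function $w_1$, and to find arbitrarily small $\psi \in \mathcal{B}_L$ with $(\varphi, w_1 + \psi) \notin \mathcal{N}$. We may assume that $(B, O, I', I)$ is a box for $\varphi$.

We use the usual cut-offs of analytic microlocal analysis. Fix $\theta_* \in O$. There are functions $0 \le \chi_N \le 1$, supported in a fixed compact subset of $I \times O$ and equal to one on a fixed neighborhood of $\overline{I'} \times \{\theta_*\}$, such that
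\[
 |\partial^{\gamma + \gamma'}\chi_N| \le C_{\gamma'}(CN)^{|\gamma|} \qquad \text{for } |\gamma| \le N.
\]
They are obtained from \cite[Theorem 1.4.2]{hormander}, followed by one fixed mollification. We pass to a subsequence converging in $\cinf$. Then
\[
 b_N(x) = \int \chi_N(\varphi(x, \theta), \theta)\,|d_x\varphi|\, d\theta
\]
converges in $\cinf$ to a function $b$ that is positive on $B$. Analytic functions are dense in $C^r(M_1)$ by \cite{grauert}, so there is a real analytic $a$ with
\begin{equation}
\label{approx}
 \|ba - \zeta\|_{C^r} \le 1/(2r).
\end{equation}

If $A(x, \theta)$ is analytic, then
\[
 \|\partial_{\theta_1}^N\big(\chi_N(\varphi, \theta)A\big)\|_{C^r} \le C^{N+1}N!.
\]
To see this, first take the derivatives in $x$. This gives a fixed finite sum of terms $(\partial^{\gamma'}\chi_N)(\varphi, \theta)$ times analytic functions. To compute the $N$-th derivative in $\theta_1$ at a point, we may replace $\partial^{\gamma'}\chi_N$ by its Taylor polynomial of degree $N$. That polynomial is bounded by $Ce^{CN}$ on the unit complex polydisc about its center, and Cauchy's inequality gives the claim.

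Let $T = C_*N$, with $C_*$ a large constant, and put
\[
 \psi_N = e^{-N}a(x)\cos(T\theta_1).
\]
Integrating by parts $N$ times in \eqref{adjoint}, we find that
\begin{equation}
\label{test}
 R_{\varphi, w_1 + \psi_N}^*\big(\chi_N\cos(T\theta_1)\big) = \tfrac{1}{2}e^{-N}b_Na + O(e^{-2N}) \quad \text{in } C^r.
\end{equation}
In the same way, $\langle h, \chi_N\cos(T\theta_1)\rangle = O(e^{-2N})$, uniformly over all $h$ obeying the derivative bounds in \eqref{bad}.

Suppose that $(\varphi, w_1 + \psi_N) \in \mathcal{N}$ for infinitely many $N$, with corresponding distributions $f_N$. Pairing \eqref{test} with $f_N$ gives $\langle f_N, b_Na\rangle = O(e^{-N})$. But \eqref{bad} and \eqref{approx} give $|\langle f_N, b_Na\rangle| \ge 1/2 - o(1)$, a contradiction.

It remains to check that $\psi_N \to 0$ in $\mathcal{B}_L$. For every small $\rho > 0$, Cauchy's inequality gives $\|a\cos(T\theta_1)\|_{C^k} \le Ck!\rho^{-k}e^{C\rho T}$, with $C$ independent of $\rho$. Therefore
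\[
 \|\psi_N\|_L \le Ce^{-N + CC_*\rho N}\sup_k\,(\rho L_k)^{-k}.
\]
The supremum is finite because $L_k \to \infty$. Taking $\rho < 1/(CC_*)$ completes the proof.
\end{proof}

\end{document}
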